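# Momentum ray transforms: a short proof of the inversion theorem and the Reshetnyak formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnan, Manna, Sahoo and Sharafutdinov showed how to recover a symmetric $m$-tensor field from its first $m+1$ momentum ray transforms. We prove their inversion theorem in a few lines, without induction: the vector field $\partial_{\xi_i}-t\partial_{x_i}$ annihilates $x+t\xi$, so the theorem is the integral of a pointwise identity. The same idea gives a compact Reshetnyak formula and a stability estimate in every rank. We deduce their explicit formulas in ranks one and two.

## 1. The theorem and its background

Let $n\ge2$, and let $f=(f_{i_1\dots i_m})$ be a symmetric tensor field on $\mathbb R^n$ with complex Schwartz components. Write
$$\langle f(z),\xi^m\rangle=\sum f_{j_1\dots j_m}(z)\,\xi_{j_1}\cdots\xi_{j_m}.$$
The momentum ray transforms of $f$ are
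$$J^kf(x,\xi)=\int_{\mathbb R}t^k\langle f(x+t\xi),\xi^m\rangle\,dt,\qquad x\in\mathbb R^n,\ \xi\in\mathbb R^n\setminus\{0\}.$$
Their restrictions to the manifold of oriented lines
$$M=T\mathbb S^{n-1}=\{(x,\xi):|\xi|=1,\ x\cdot\xi=0\}$$
are denoted by $I^kf$. For a scalar function $g$, put $Jg=J^0g$ and $Ig=I^0g$. The symbol $\sigma(i_1\dots i_m)$ denotes the average over all permutations of the listed indices.

The main theorem of [3] reduces the recovery of $f$ to the scalar X-ray transform.

**Theorem 1** ([3, Theorem 3.1]). *For every $m\ge0$ and all indices $i_1,\dots,i_m$,*
$$J(f_{i_1\dots i_m})=\frac1{m!}\,\sigma(i_1\dots i_m)\sum_{k=0}^m(-1)^k\binom mk\frac{\partial^m(J^kf)}{\partial x_{i_1}\cdots\partial x_{i_k}\,\partial\xi_{i_{k+1}}\cdots\partial\xi_{i_m}}.\tag{1}$$

### Previous work

Sharafutdinov proved that $I^0f,\dots,I^mf$ determine $f$ [6, Theorem 2.17.2].

The proof of Theorem 1 in [3] is an induction on the rank. It freezes an index, differentiates a first-order recurrence $m$ times, resymmetrizes, and merges two sums by Pascal's rule. Mishra and Sahoo extend the formula to fewer moments by the same induction [5, Lemma 4.2]. This is the simplest earlier proof I know.

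The paper [3] also gives Reshetnyak formulas (Sobolev isometries) and stability estimates for $m=1,2$. Its rank-two formula has 19 terms, and the proof is given as a sketch. The authors report more than 250 terms in rank three and say that they could not bring the formula into a compact form.

Later work includes an inversion formula from the normal operators [2] and Denisiuk's iterative inversion with stability estimates [1].

### What is new

1. Section 2 proves Theorem 1 using only the chain and product rules and differentiation under the integral sign. It needs no induction or auxiliary lemma.
2. Section 4 writes the inversion on $M$ as a product of $m$ explicit first-order operators. This gives a compact form, for every $m$, of the Reshetnyak formula of [3], together with a stability estimate. A rotation argument replaces the long computation in [3, Lemma 4.4].
3. Section 5 derives the explicit formulas of [3] for $m=1,2$ by an orthogonal decomposition.

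I have not been able to consult [1], and I claim no priority for the mere existence of an isometry or a stability estimate in every rank.

The vector field used below is familiar from kinetic theory as the Galilean boost. Its integrated first-order consequences appear in the proof of [3, Theorem 3.1] and in [4, Lemma 2.3]. The simplification comes from applying it $m$ times *before* integrating. No result of the cited papers is used in our proofs.

## 2. Proof of Theorem 1

Put $D_i=\partial_{\xi_i}-t\,\partial_{x_i}$. By the chain rule, $D_i$ annihilates every function of $x+t\xi$. When applied to $\langle f(x+t\xi),\xi^m\rangle$, it therefore treats the coefficients as constants and differentiates only the monomials in $\xi$. Since $f$ is symmetric,
$$D_{i_1}\cdots D_{i_m}\langle f(x+t\xi),\xi^m\rangle=m!\,f_{i_1\dots i_m}(x+t\xi).\tag{2}$$
Multiplying out the commuting factors gives
$$D_{i_1}\cdots D_{i_m}=\sigma(i_1\dots i_m)\sum_{k=0}^m\binom mk(-t)^k\,\partial_{x_{i_1}}\cdots\partial_{x_{i_k}}\partial_{\xi_{i_{k+1}}}\cdots\partial_{\xi_{i_m}}.$$
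Now integrate (2) over $t\in\mathbb R$ to obtain (1). The derivatives may be taken outside the integrals because $f$ is Schwartz and $|x+t\xi|\ge c|t|-c'$ with $c>0$, locally uniformly in $x$ and $\xi\ne0$. ∎

**Remark.** Using only $r\le m$ factors in (2) gives
$$\frac{m!}{(m-r)!}\langle f_{i_1\dots i_r\bullet}(x+t\xi),\xi^{m-r}\rangle$$
on the right. Here $f_{i_1\dots i_r\bullet}$ is the field of rank $m-r$ obtained by freezing $r$ indices. Integration then gives the extension in [5, Lemma 4.2].

## 3. The reconstruction algorithm

To recover $f$ from $I^0f,\dots,I^mf$, one needs two standard steps besides Theorem 1. We include their proofs for completeness.

**From $I^k$ to $J^k$.** Put $\omega=\xi/|\xi|$. The substitution $r=x\cdot\omega+t|\xi|$ gives
$$J^kf(x,\xi)=|\xi|^{m-k-1}\sum_{l=0}^k\binom kl(-x\cdot\omega)^{k-l}\,I^lf\big(x-(x\cdot\omega)\omega,\omega\big).\tag{3}$$

**Scalar inversion.** We use the unitary Fourier transform with kernel $e^{-\mathrm i x\cdot y}$. On $M$ it is taken over $x\in\xi^\perp$ with $\xi$ fixed. Fubini's theorem gives
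$$\widehat{I^kf}(y,\xi)=\sqrt{2\pi}\,(\mathrm i\,\xi\cdot\partial_y)^k\langle\hat f(y),\xi^m\rangle,\qquad\text{in particular}\quad\widehat{Ig}(y,\xi)=\sqrt{2\pi}\,\hat g(y).\tag{4}$$
Set
$$a_n=\frac1{|\mathbb S^{n-2}|}=\frac{\Gamma((n-1)/2)}{2\pi^{(n-1)/2}}.$$
For nonnegative or integrable $h$,
$$\int_{\mathbb R^n}h(y)\,dy=a_n\int_{\mathbb S^{n-1}}\int_{\xi^\perp}|y|\,h(y)\,dy\,d\xi.\tag{5}$$
Indeed, neither side changes when $h$ is averaged over rotations, and for radial $h$ the identity follows from polar coordinates.

Fourier inversion on $\xi^\perp$, followed by (4) and (5), gives
$$\int_{\mathbb S^{n-1}}Ig\big(z-(z\cdot\xi)\xi,\xi\big)\,d\xi=\frac{(2\pi)^{1-n/2}}{a_n}\int_{\mathbb R^n}e^{\mathrm iz\cdot y}\frac{\hat g(y)}{|y|}\,dy.$$
Hence
$$g(z)=\frac{a_n}{2\pi}(-\Delta)^{1/2}\int_{\mathbb S^{n-1}}Ig\big(z-(z\cdot\xi)\xi,\xi\big)\,d\xi.\tag{6}$$
Applying (3), (1) and (6) in turn recovers every component of $f$. This is the algorithm of [3].

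## 4. The Reshetnyak formula in every rank

### Norms

Fix $s\in\mathbb R$ and $\tau>-n/2$. The space $H^s_\tau$ is the completion of the Schwartz fields in the norm
$$\|f\|^2_{H^s_\tau}=\sum_{i_1,\dots,i_m}\int_{\mathbb R^n}|y|^{2\tau}(1+|y|^2)^{s-\tau}|\hat f_{i_1\dots i_m}(y)|^2\,dy.$$
For functions on $M$ and $q\ge0$, put
$$(\varphi,\psi)_q=\int_M|y|^{2q}\,\hat\varphi\,\overline{\hat\psi}\,d\mu,\qquad d\mu=\frac1{2\pi}|y|^{2\tau+1}(1+|y|^2)^{s-\tau}\,dy\,d\xi.$$
Write $\|\cdot\|_q$ for the corresponding norm. In the notation of [3], it is the norm of $H^{s+q+1/2}_{\tau+q+1/2}(M)$.

Equations (4) and (5) immediately give the scalar Reshetnyak formula of [7]:
$$\|g\|^2_{H^s_\tau}=a_n\|Ig\|_0^2.\tag{7}$$

### Vector fields on $M$

Following [3], set
$$X_i=\partial_{x_i}-\xi_i\,\xi\cdot\partial_x,\qquad \Xi_i=\partial_{\xi_i}-x_i\,\xi\cdot\partial_x-\xi_i\,\xi\cdot\partial_\xi.$$
With $P_{ij}=\delta_{ij}-\xi_i\xi_j$, their values on the coordinate functions are
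$$X_i(x_j)=P_{ij},\quad X_i(\xi_j)=0,\quad \Xi_i(x_j)=-x_i\xi_j,\quad \Xi_i(\xi_j)=P_{ij}.\tag{8}$$
At points of $M$ they annihilate $|\xi|^2$ and $x\cdot\xi$, so they are tangent to $M$. There they satisfy $\sum\xi_iX_i=\sum\xi_i\Xi_i=0$. On Fourier transforms they act with $y$ in place of $x$.

**Lemma 2.** *For $\varphi$ in the Schwartz space $\mathcal S(M)$,*
$$\widehat{X_i\varphi}=\mathrm i\,y_i\hat\varphi,\qquad\widehat{x_i\varphi}=\mathrm i\,X_i\hat\varphi,\qquad\widehat{\Xi_i\varphi}=\Xi_i\hat\varphi.$$

*Proof.* The field $X_i$ differentiates along the projection of the $i$th basis vector onto $\xi^\perp$. So the first two identities are the usual Fourier rules on $\xi^\perp$.

The Fourier transform commutes with simultaneous rotations of $x$ and $\xi$, and hence with their generators
$$\Omega_{ji}=x_j\partial_{x_i}-x_i\partial_{x_j}+\xi_j\partial_{\xi_i}-\xi_i\partial_{\xi_j}.$$
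It also commutes with multiplication by $\xi_j$. On $M$ we have $\Xi_i=\sum_j\xi_j\Omega_{ji}$, which proves the third identity. ∎

### The formula

For $r\ge1$ and $\Phi=(\varphi_0,\dots,\varphi_r)\in\mathcal S(M)^{r+1}$, define $L_i^{(r)}\Phi\in\mathcal S(M)^r$ by
$$(L_i^{(r)}\Phi)_k=\frac1r\Big[(\Xi_i+r\xi_i)\varphi_k-X_i\varphi_{k+1}-k\,x_i\varphi_{k-1}\Big],\qquad0\le k<r.\tag{9}$$
The last term is absent when $k=0$. Put
$$R_{i_1\dots i_m}=L^{(1)}_{i_1}\cdots L^{(m)}_{i_m},\qquad \|\Phi\|_{\mathcal H}^2=a_n\sum_{i_1,\dots,i_m}\|R_{i_1\dots i_m}\Phi\|_0^2.$$
For a field $f$ of any rank $m$, let $\mathcal If=(I^0f,\dots,I^mf)$.

**Theorem 3.** *Let $m\ge0$, and let $f$ be a symmetric Schwartz field of rank $m$.*

**(a)** *We have $I(f_{i_1\dots i_m})=R_{i_1\dots i_m}\mathcal If$.*

**(b)** *The expression $\|\cdot\|_{\mathcal H}$ is a norm on $\mathcal S(M)^{m+1}$, and*
$$\|f\|_{H^s_\tau}=\|\mathcal If\|_{\mathcal H}.$$
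*Thus $\mathcal I$ extends to an isometric embedding of $H^s_\tau$ into the Hilbert completion of $\mathcal S(M)^{m+1}$.*

**(c)** *With a constant $K$ depending only on $m$ and $n$,*
$$\|f\|^2_{H^s_\tau}\le K\sum_{k+2|\alpha|+|\beta|\le m}\|x^\alpha\,\Xi_\beta I^kf\|^2_{k+|\alpha|}.\tag{10}$$
*Here $\alpha$ is a multi-index, $\beta=(j_1,\dots,j_l)$ is a possibly empty list of indices, $|\beta|=l$, and $\Xi_\beta=\Xi_{j_1}\cdots\Xi_{j_l}$.*

*Proof.* (a) The counterpart of $D_i$ on $M\times\mathbb R$ is
$$V_i=\Xi_i-tX_i+x_i\partial_t.$$
By (8), $V_i(x+t\xi)=0$ and $V_i(\xi_j)=\delta_{ij}-\xi_i\xi_j$. Therefore, for $m\ge1$,
$$(V_i+m\xi_i)\langle f(x+t\xi),\xi^m\rangle=m\langle f_{i\bullet}(x+t\xi),\xi^{m-1}\rangle.$$
Multiply by $t^k$ and integrate in $t$, integrating the term with $\partial_t$ by parts. The result is $L_i^{(m)}\mathcal If=\mathcal I(f_{i\bullet})$. Repeating this until the rank is zero proves (a).

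(b) The equality follows from (a) and (7). To see that $\|\cdot\|_{\mathcal H}$ is definite, it suffices to show that each map $\Phi\mapsto(L_i^{(r)}\Phi)_{i=1}^n$ is injective.

Suppose $L_i^{(r)}\Phi=0$ for all $i$. Multiplying (9) by $\xi_i$ and summing over $i$ gives $\varphi_k=0$ for $k<r$. Then (9) with $k=r-1$ gives $X_i\varphi_r=0$ for all $i$. So $\varphi_r$ is constant on each $\xi^\perp$, and it vanishes because it decays.

(c) Expand the product defining $R_{i_1\dots i_m}\Phi$. Each term is a constant times a word of length $m$ in the operators $\xi_j,X_j,x_j,\Xi_j$, applied to some $\varphi_k$. By (9), the number of letters $X$ minus the number of letters $x$ equals $k$.

By (8) and Lemma 2,
$$[\Xi_i,\xi_j]=[X_i,x_j]=P_{ij},\qquad[\Xi_i,x_j]=-\xi_jx_i,\qquad[\Xi_i,X_j]=-\xi_jX_i.$$
Also, the $X_i$ commute with each other and with the $\xi_j$. Each displayed commutator preserves the above difference and lowers the number of letters other than $\xi$.

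Reordering therefore writes $R_{i_1\dots i_m}\Phi$ as a finite sum of terms
$$p(\xi)\,X^\gamma x^\alpha\,\Xi_\beta\varphi_k,\qquad|\gamma|=k+|\alpha|,\quad|\gamma|+|\alpha|+|\beta|\le m,\tag{11}$$
where the polynomials $p$ do not depend on $s,\tau$. Lemma 2 gives $\|X^\gamma h\|_0\le\|h\|_{|\gamma|}$. Now (10) follows from (b). ∎

**Extension to nonsmooth fields.** Estimate (10) holds for all $f\in H^s_\tau$ in the following sense. On $M\cap\{y\ne0\}$ the map $(y,\xi)\mapsto y$ is a submersion. Hence (4) defines $\widehat{I^kf}$ there as a distribution depending continuously on $f\in H^s_\tau$. The operators act on it by the rules of Lemma 2. A norm in (10) is read as $+\infty$ unless the corresponding distribution lies in the relevant weighted $L^2$ space.

The Fourier transform of (a), written as a sum of terms (11), is a differential identity, so it persists by density. Formula (7) holds on all of $H^s_\tau$ by (5). The same estimate follows.

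## 5. The explicit formulas in ranks one and two

We now check that Theorem 3 contains the Reshetnyak formulas of [3] exactly. Let $\varphi,\psi,\chi\in\mathcal S(M)$ have Fourier transforms $A,B,C$. Write $\Xi A$ for the vector $(\Xi_iA)_i$, and put
$$Y=\sum y_i\Xi_i,\qquad E=\sum y_iX_i.$$
The operators $Z,W,Q$ of [3] are defined by
$$|y|\,\widehat{Z\varphi}=YA,\qquad|y|\,\widehat{W\varphi}=EA,\qquad|y|^2\,\widehat{Q\varphi}=\sum y_iy_j\Xi_i\Xi_jA.$$

### Rank one

For $\Phi=(\varphi,\psi)$, the vector $(\widehat{R_i\Phi})_i$ equals $A\xi+w$, where
$$w=\Xi A-\mathrm iBy.$$
Since $w\perp\xi$, its squared length is $|A|^2+|w|^2$. Integration against $d\mu$ gives
$$\|\Phi\|^2_{\mathcal H}=a_n\Big[\|\varphi\|_0^2+\sum_i\|\Xi_i\varphi\|_0^2+\|\psi\|_1^2+2\operatorname{Re}(\mathrm iZ\varphi,\psi)_{1/2}\Big].$$
For $\Phi=\mathcal If$, this is [3, Theorem 4.5]. The bound $|w|^2\le2|\Xi A|^2+2|y|^2|B|^2$ gives (10) with $K=2a_n$, which is [3, Corollary 4.7].

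### Rank two

For $\Phi=(\varphi,\psi,\chi)$, put $T_{ij}=2\widehat{R_{ij}\Phi}$. By (9) and Lemma 2,
$$T_{ij}=(\Xi_i+\xi_i)(w_j+2\xi_jA)-\mathrm iy_i\big(\Xi_jB+2\xi_jB-\mathrm iy_jC-\mathrm iX_jA\big).$$
Using (8), rewrite this as
$$T=2A\,\xi\otimes\xi+\xi\otimes w+w\otimes\xi+(S+U+G),\tag{12}$$
where
$$\begin{aligned}
S_{ij}&=\Xi_i\Xi_jA+\xi_j\Xi_iA-y_iX_jA,\\
U_{ij}&=-\mathrm i\,(y_i\Xi_jB+y_j\Xi_iB),\\
G_{ij}&=2AP_{ij}-Cy_iy_j.
\end{aligned}$$

The matrix $S$ is symmetric. Indeed, $A\mapsto S_{ij}-S_{ji}$ is a vector field, so it suffices to test it on coordinate functions. For $A=\xi_l$ we get $S_{ij}=-P_{ij}\xi_l$. For $A=y_l$ we get $S_{ij}=-y_jP_{il}-y_iP_{jl}$. Both are symmetric in $i,j$.

Thus $S,U,G$ are symmetric, and contracting their first index with $\xi$ gives zero. The four summands of (12) are therefore orthogonal for the Hermitian product $\langle F,F'\rangle=\sum F_{ij}\overline{F'_{ij}}$. Hence
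$$|T|^2=4|A|^2+2|w|^2+|S+U+G|^2.\tag{13}$$

The six products needed to expand the last term are
$$\begin{aligned}
|S|^2&=\sum_{i,j}|\Xi_i\Xi_jA-y_iX_jA|^2-|\Xi A|^2,\\
|U|^2&=2|y|^2|\Xi B|^2+2|YB|^2,\\
|G|^2&=4(n-1)|A|^2+|y|^4|C|^2-4|y|^2\operatorname{Re}(C\bar A),\\
\langle U,S\rangle&=-2\mathrm i\sum_j\Xi_jB\;\overline{\big(Y\Xi_jA-|y|^2X_jA\big)},\\
\langle S,G\rangle&=2\bar A\Big(\sum_i\Xi_i^2A-EA\Big)-|y|^2\bar C\big(\widehat{Q\varphi}-EA\big),\\
\langle U,G\rangle&=-2\mathrm i\,(YB)\big(2\bar A-|y|^2\bar C\big).
\end{aligned}$$
The first uses $S\perp\Xi A\otimes\xi$. The fourth uses the symmetry of $S$ and $\xi\cdot\Xi B=0$. The last two use $\langle F,G\rangle=2\bar A\operatorname{tr}F-\bar C\sum F_{ij}y_iy_j$.

Integrate (13) against $d\mu$, using $X_jA=-\mathrm i\,\widehat{x_j\varphi}$. The first line below comes from $4|A|^2+2|w|^2$, and the remaining lines come from the six products in order:
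$$\begin{aligned}
\frac4{a_n}\|\Phi\|^2_{\mathcal H}={}&4\|\varphi\|_0^2+2\sum_i\|\Xi_i\varphi\|_0^2+2\|\psi\|_1^2+4\operatorname{Im}(\psi,Z\varphi)_{1/2}\\
&+\sum_{i,j}\|\Xi_i\Xi_j\varphi\|_0^2+\sum_i\Big[\|x_i\varphi\|_1^2-2\operatorname{Im}(x_i\varphi,Z\Xi_i\varphi)_{1/2}-\|\Xi_i\varphi\|_0^2\Big]\\
&+2\sum_i\|\Xi_i\psi\|_1^2+2\|Z\psi\|_1^2\\
&+4(n-1)\|\varphi\|_0^2+\|\chi\|_2^2-4\operatorname{Re}(\chi,\varphi)_1\\
&+4\sum_i\Big[\operatorname{Im}(\Xi_i\psi,Z\Xi_i\varphi)_{1/2}-\operatorname{Re}(\Xi_i\psi,x_i\varphi)_1\Big]\\
&+4\sum_i\operatorname{Re}(\Xi_i^2\varphi,\varphi)_0-4\operatorname{Re}(W\varphi,\varphi)_{1/2}-2\operatorname{Re}(\chi,Q\varphi)_1+2\operatorname{Re}(\chi,W\varphi)_{3/2}\\
&+8\operatorname{Im}(Z\psi,\varphi)_{1/2}+4\operatorname{Im}(\chi,Z\psi)_{3/2}.
\end{aligned}$$

Combining the two multiples of $\|\varphi\|_0^2$ and the two multiples of $\sum_i\|\Xi_i\varphi\|_0^2$ leaves 19 terms. For $\Phi=\mathcal If$, they are exactly those of [3, Theorem 4.8].

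Both computations in this section hold for arbitrary $\Phi$. Our Hilbert spaces for $m=1,2$ are therefore those of [3], and Theorem 3(b) gives its isometric embeddings, Corollaries 4.6 and 4.10. Finally, (10) with $m=2$ gives [3, Corollary 4.11], without needing its term $\|ZI^1f\|_1^2$.

## References

Statement numbers for [3], [4] and [5] refer to the arXiv versions.

1. A. Denisiuk, *Iterative inversion of the tensor momentum x-ray transform*, Inverse Problems 39 (2023).
2. S. R. Jathar, M. Kar, V. P. Krishnan and V. A. Sharafutdinov, *Normal operators for momentum ray transforms, I: The inversion formula*, J. Fourier Anal. Appl. 30 (2024), article 58; arXiv:2401.00791.
3. V. P. Krishnan, R. Manna, S. K. Sahoo and V. A. Sharafutdinov, *Momentum ray transforms*, Inverse Probl. Imaging 13 (2019), 679–701; arXiv:1808.00768.
4. V. P. Krishnan, R. Manna, S. K. Sahoo and V. A. Sharafutdinov, *Momentum ray transforms, II: Range characterization in the Schwartz space*, arXiv:1909.07682.
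5. R. K. Mishra and S. K. Sahoo, *Injectivity and range description of first $(k+1)$ integral moment transforms over $m$-tensor fields in $\mathbb R^n$*, arXiv:2006.13102.
6. V. A. Sharafutdinov, *Integral Geometry of Tensor Fields*, VSP, Utrecht, 1994.
7. V. A. Sharafutdinov, *The Reshetnyak formula and Natterer stability estimates in tensor tomography*, Inverse Problems 33 (2017), 025002.
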